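\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,a4wide}
\usepackage[british]{babel}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rema}{Remark}[section]

\newcommand{\sdl}{s_{\delta}}
\newcommand{\cdl}{c_{\delta}}
\newcommand{\nh}{\|H\|_{\infty}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sph}{\mathbb{S}}
\DeclareMathOperator{\dive}{div}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of the Grosjean--Roth pinching theorem]{A short proof of the Grosjean--Roth pinching theorem for hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Grosjean and Roth on closed hypersurfaces in manifolds of bounded sectional curvature. Under scale invariant bounds on the extrinsic curvature, it says that a hypersurface with almost minimal moment of inertia is Hausdorff close, diffeomorphic and quasi-isometric to a geodesic sphere. The proof uses neither the Hoffman--Spruck inequality nor Moser iteration. It estimates a single truncated function by means of Hessian comparison, the divergence theorem and H\"older's inequality.
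\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a space form, geodesic spheres are the equality case of Reilly's upper bound for the first eigenvalue of a hypersurface (\cite{rei} for the Euclidean space), and this identifies the stable hypersurfaces of constant mean curvature. When the ambient curvature varies, stability only gives almost equality, and a pinching theorem is needed. Such a theorem was proved by Grosjean and Roth (\cite{grorot}). The aim of this paper is to prove it by a short and elementary argument.

We begin with the setting. Let $N^{n+1}$, $n\ge2$, be a complete Riemannian manifold with injectivity radius $i(N)$ and sectional curvature $\mu\le K^N\le\delta$. Let $\phi:M^n\to N$ be an isometric immersion of a closed, connected and oriented manifold of volume $V$, with unit normal $\nu$, second fundamental form $B$ and mean curvature $H=\frac1n\operatorname{tr}B$. Norms are normalized: $\|f\|_q^q=\frac1V\int_M|f|^q$. We always assume that $\phi(M)$ lies in the open ball
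\begin{equation}\label{ball}
B(p,\ell),\qquad \ell=\min\Big(\frac{\pi}{4\sqrt\delta},\,i(N)\Big),
\end{equation}
where $1/\sqrt\delta=+\infty$ if $\delta\le0$. Let $\sdl$ be the solution of $\sdl''+\delta\sdl=0$ with $\sdl(0)=0$ and $\sdl'(0)=1$, and put
$$\cdl=\sdl',\qquad r=d(p,\cdot),\qquad X=\sdl(r)\nabla^Nr,\qquad h=(\nh^2+\delta)^{1/2}.$$
Heintze's form of Reilly's inequality (\cite{hei}) is $\lambda_1(M)\le nh^2$. Behind it lies the lower bound $h\|X\|_2\ge1$ for the moment of inertia $\|X\|_2$. The corresponding pinching conditions are
$$(\Lambda_\eps)\quad nh^2\le(1+\eps)\lambda_1(M),\qquad\qquad(I_{p,\eps})\quad h^2\|X\|_2^2\le1+\eps .$$

\begin{theo}\label{main}
Let $n\ge2$, $q>n$, $A\ge1$ and $\alpha=\frac{q-n}{nq+3(q-n)}$. There is a constant $C=C(n,q,A)$ with the following property. Let $N$, $M$ and $p$ be as above, with
\begin{equation}\label{bounds}
V^{1/n}\nh\le A,\qquad V^{1/n}\|B\|_q\le A,\qquad\nh\le Ah .
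\end{equation}
Let $0<\eps<1$ satisfy $\eps^\alpha<1/C$, and suppose that
$$\textup{(a)}\quad(\delta-\mu)\,\sdl(r)^2\le\eps\ \text{ on }M,\qquad\text{or}\qquad\textup{(b)}\quad\delta-\mu\le A^2h^2 .$$
If $(I_{p,\eps})$ holds, then the Hausdorff distance from $\phi(M)$ to the geodesic sphere $S(p,R)$ of radius $R=\sdl^{-1}(1/h)$ satisfies
$$d_H\big(\phi(M),S(p,R)\big)\le\frac Ch\,\eps^\alpha .$$
Moreover the radial projection $F:M\to S(p,R)$ is a diffeomorphism, and every unit vector $u\in TM$ satisfies
$$\big||dF(u)|^2-1\big|\le C\eps^\alpha .$$
\end{theo}

\begin{rema}
This contains \cite[Theorem 1.1]{grorot}, with the same dependence of the constants. Indeed the inclusion $\phi(M)\subset B\big(p,\sdl^{-1}(\sqrt{\eps/(\delta-\mu)})\big)$ assumed there gives \textup{(a)}, one may always increase $A$, and the last bound in \eqref{bounds} is automatic for $\delta\ge0$. Two hypotheses of \cite{grorot} are not needed here: the volume restriction $M\in\mathcal H_V(n,N)$, and $i(N)\ge\pi/\sqrt\delta$ for $\delta>0$. The condition $n\ge2$ is implicit in \cite{grorot}, and a doubly covered circle shows that it is necessary.
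\end{rema}

As in \cite{grorot}, results on the first eigenvalue and on stability follow. We say that $p$ is a center of mass of $M$ if $\int_M\frac{\sdl(r)}{r}\exp_p^{-1}\circ\,\phi=0$.

\begin{cor}\label{appli}
Assume that $p$ is a center of mass of $M$. Then Theorem \ref{main} remains true, with a larger $C(n,q,A)$, if $(I_{p,\eps})$ is replaced by either of the following conditions:
\begin{enumerate}
\item[(i)] $(\Lambda_\eps)$ holds;
\item[(ii)] $\phi$ is stable with constant mean curvature, and $(\delta-\mu)\sdl(r)^2\le\eps/2$ on $M$.
\end{enumerate}
\end{cor}

Pinching theorems of this kind go back to Colbois and Grosjean (\cite{colgro}) for the first eigenvalue in Euclidean space, and to Roth (\cite{rot}) for the extrinsic radius in space forms. The proof in \cite{grorot} starts from integral estimates for several auxiliary fields. It then runs three Moser iterations based on the Hoffman--Spruck inequality (\cite{hofspr}): one to bound $X$, one for the distance to the sphere, and one for the tangential part $X^T$ of $X$. In Euclidean space, Aubry, Grosjean and Roth (\cite{agr}) allow weaker norms of $H$, and use two iterations based on the Michael--Simon inequality (\cite{misi}). Hu and Xu (\cite{huxu}) were the first to remove the small ball condition (a), for the pinching $(\Lambda_\eps)$ and with constants that also depend on $\delta$, $\mu$ and the radius of a ball containing $M$. They too rely on \cite{hofspr} and on Moser iteration.

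From \cite{colgro} and \cite{grorot} we keep the general plan: integral estimates, pointwise estimates, radial projection. The simplification comes from working with the one function
$$f=\min\Big(\frac1{16},\ (r-R)^2+|\nabla r|^2\Big),$$
in the scale where $\nh=1$, with $\nabla$ the gradient on $M$. It controls the position and the tangent plane together. The truncation makes it constant away from a thin annulus, so no preliminary bound on $r$ is required, from above or from below. One application of a Morrey inequality then shows that $f$ is uniformly small.

Inequalities of this type are known (see Mantegazza \cite[Section 6]{man} for Euclidean hypersurfaces). We prove the one we need in full, from a single divergence computation. Its two halves are classical in spirit. One is a form of the mean value inequality (\cite{misi}, \cite[\S\S17--18]{sim}), and the other is a Hardy inequality applied to a constant function (compare Cabr\'e and Miraglio \cite[Section 3]{cabmir}).

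\section{Preliminaries}

The symbols $\nabla$ and $\dive$ refer to $M$, and $g_N$ is the metric of $N$. Let $\rho$ be the distance in $N$ to any given point. Where $0<\rho<\ell$, the Hessian comparison theorem (\cite[Chapter IV]{sak}) states that
\begin{equation}\label{hess}
\frac{\cdl}{\sdl}(\rho)\,(g_N-d\rho^2)\le\nabla^Nd\rho\le\frac{c_\mu}{s_\mu}(\rho)\,(g_N-d\rho^2).
\end{equation}
On $M$ we have
\begin{equation}\label{gauss}
\nabla d\rho=\nabla^Nd\rho|_{TM}-\langle\nabla^N\rho,\nu\rangle B,
\end{equation}
and taking the trace gives
\begin{equation}\label{lap}
\dive\nabla\rho\ge\frac{\cdl}{\sdl}(\rho)\,(n-|\nabla\rho|^2)-n\nh|\langle\nabla^N\rho,\nu\rangle| .
\end{equation}

Let $r_0=\max_Mr<\ell$. At a point where this maximum is attained, \eqref{lap} yields $\nh\ge\frac{\cdl}{\sdl}(r_0)>\sqrt{|\delta|}$. Our statements are invariant under scaling of the metric, so \emph{from now on we assume that $\nh=1$}. Using \eqref{bounds}, we then have
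\begin{equation}\label{norm}
|\delta|<1,\qquad A^{-2}\le h^2=1+\delta\le2,\qquad V\le A^n,\qquad V\|B\|_q\le A^n .
\end{equation}
Since $\frac{\cdl}{\sdl}(r_0)\le1$, there is $R\in(0,r_0]$ with $\cdl(R)=\sdl(R)$. From $\cdl^2+\delta\sdl^2=1$, and from $\frac{\cdl}{\sdl}(t)\ge\cot t>1$ for $0<t<\frac\pi4$, we get
\begin{equation}\label{R}
\sdl(R)=\cdl(R)=\frac1h,\qquad\frac34<\frac\pi4\le R\le r_0<\ell .
\end{equation}
Thus $R$ is the radius of Theorem \ref{main}.

Condition (a) implies (b), because it gives
\begin{equation}\label{ab}
\delta-\mu=h^2(\delta-\mu)\sdl(R)^2\le h^2(\delta-\mu)\sdl(r_0)^2\le\eps h^2 .
\end{equation}
In turn (b) gives $K^N\ge-4A^2$. As $2A\coth(2At)\le3A$ for $t\ge\frac12$, it follows from \eqref{hess} that
\begin{equation}\label{annulus}
0\le\nabla^Ndr\le3A\,g_N\qquad\text{on the annulus }\{\tfrac12\le r\le r_0\}\subset N .
\end{equation}
In what follows $C$ denotes various constants depending only on $n$, $q$ and $A$.

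\section{The $L^2$-estimates}

Put $D=h^2\|X\|_2^2-1$, so that $(I_{p,\eps})$ means $D\le\eps$. The integrations by parts in the next lemma are those of \cite{hei} and \cite{grorot}. The point is that the scalar $\sdl(r)-\cdl(r)$ already measures $r-R$.

\begin{lem}\label{L2}
We have $\|X^T\|_2^2\le2D$ and $\|r-R\|_2^2\le12A^2D$.
\end{lem}

\begin{proof}
Write $s=\sdl(r)$, $c=\cdl(r)$ and $w=|\langle X,\nu\rangle|\le s$. Note that $c\ge\sqrt{|\delta|}\,s\ge\delta s$, and that $s^2-c^2=h^2s^2-1$ has mean value $D$. By \eqref{lap}, the smooth field $X^T=s\nabla r$ satisfies Heintze's inequality
$$\dive X^T\ge n(c-w).$$
We multiply it by $s+c$, then by $c$, and integrate by parts:
\begin{align}
n\int_M(s+c)(c-w)&\le-\int_M(c-\delta s)\,s\,|\nabla r|^2\le0,\label{test1}\\
n\int_Mc\,(c-w)&\le\delta\int_M|X^T|^2.\label{test2}
\end{align}
On the other hand we have, pointwise,
\begin{align*}
|X^T|^2=s^2-w^2&\le2(s+c)(s-w)=2(s^2-c^2)+2(s+c)(c-w),\\
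(s-c)^2&\le(s^2-c^2)+2c\,(c-w).
\end{align*}
The first line and \eqref{test1} give $\|X^T\|_2^2\le2D$. The second line and \eqref{test2} then give $\|s-c\|_2^2\le D+\frac4nD\le3D$.

Finally, $s-c=h\,\sdl(r-R)$ by \eqref{R} and the addition formula, and $|\sdl(t)|\ge|t|/2$ for $|t|\le r_0$. Hence $|r-R|\le2A|s-c|$.
\end{proof}

\section{From $L^2$ to $L^\infty$}

\begin{lem}\label{morrey}
For every $m>n$ and every Lipschitz function $f\ge0$ on $M$,
$$\|f\|_\infty\le C(n,m)\,V\,\big\||\nabla f|+f\big\|_m .$$
\end{lem}

\begin{proof}
Fix $x\in M$ and let $\rho=d(\phi(x),\phi(\cdot))$. This function vanishes on a finite subset of $M$. For $1\le a\le n$ consider the field
$$Z=\max(1-2\rho,0)\,\rho^{1-a}\,\nabla\rho ,$$
which is locally Lipschitz on $\{\rho>0\}$ since $\ell>\frac12$. We claim that, almost everywhere,
\begin{equation}\label{divZ}
\dive Z\ge(n-a)\rho^{-a}-4n\rho^{1-a}.
\end{equation}
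Where $\rho\ge\frac12$, the field vanishes and the right-hand side is negative. Where $0<\rho<\frac12$, we have $\frac{\cdl}{\sdl}(\rho)\ge\cot\rho\ge\frac1\rho-1$, so \eqref{lap} gives $\dive\nabla\rho\ge(n-|\nabla\rho|^2)/\rho-2n$. Therefore
\begin{align*}
\dive Z&\ge(1-2\rho)\big[(n-a|\nabla\rho|^2)\rho^{-a}-2n\rho^{1-a}\big]-2\rho^{1-a}\\
&\ge(n-a)\rho^{-a}-\big(2(n-a)+2n+2\big)\rho^{1-a},
\end{align*}
which proves \eqref{divZ}. Now integrate $\dive(fZ)$ over $\{\rho>t\}$ for small $t>0$:
\begin{equation}\label{flux}
(1-2t)\,t^{1-a}\int_{\{\rho=t\}}f|\nabla\rho|+(n-a)\int_{\{\rho>t\}}f\rho^{-a}\le\int_{\{\rho>t\}}\big(|\nabla f|+4nf\big)\rho^{1-a}.
\end{equation}
We use this inequality twice.

First take $a<n$ and the constant function $1$, and drop the boundary term. By H\"older's inequality, $I=\frac1V\int_{\{\rho>t\}}\rho^{-a}$ satisfies $(n-a)I\le4nI^{1-1/a}$. Letting $t\to0$ we obtain
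\begin{equation}\label{hardy}
\|1/\rho\|_a\le\frac{4n}{n-a}.
\end{equation}

Next take $a=n$. Near $x$, the set $\{\rho=t\}$ is asymptotic to a Euclidean sphere of radius $t$ as $t\to0$, and $|\nabla\rho|\to1$ on it. Its other components contribute nonnegative terms. Hence
\begin{equation}\label{pot}
|\Sph^{n-1}|\,f(x)\le\int_M\big(|\nabla f|+4nf\big)\rho^{1-n}.
\end{equation}
By H\"older's inequality the right-hand side is at most $4nV\big\||\nabla f|+f\big\|_m\|1/\rho\|_b^{n-1}$, where $b=\frac{(n-1)m}{m-1}$. Since $m>n$ we have $1<b<n$, and \eqref{hardy} with $a=b$ concludes the proof.
\end{proof}

\begin{lem}\label{sup}
There is $C_0=C_0(n,q,A)$ such that, if $(I_{p,\eps})$ holds and $\eta:=C_0\eps^\alpha<\frac14$, then $|r-R|\le\eta$ and $|\nabla r|\le\eta$ everywhere on $M$.
\end{lem}

\begin{proof}
Let $f=\min\big(\frac1{16},(r-R)^2+|\nabla r|^2\big)$. Since $R>\frac34$, it is equal to $\frac1{16}$ where $r\le\frac12$ (we give it this value where $r=0$), so it is Lipschitz. Where $r\ge\frac12$ we have $\sdl(r)\ge\frac14$, and so $|\nabla r|\le4|X^T|$. Thus $f\le(r-R)^2+16|X^T|^2$ on all of $M$, and Lemma \ref{L2} gives
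$$\|f\|_1\le C\eps .$$
Where $f<\frac1{16}$ we have $r>\frac12$, and \eqref{gauss} and \eqref{annulus} give $|\nabla f|\le2|r-R|+2|\nabla r|(3A+|B|)$. On the rest of $M$, $\nabla f=0$ almost everywhere. Since $f\le\sqrt f$, we get
$$|\nabla f|+f\le C(1+|B|)\sqrt f\qquad\text{almost everywhere on }M.$$

Put $k=\frac{nq}{q-n}+1$ and $\frac1m=\frac1q+\frac1k$. Then $k>2$, $m>n$ and $\alpha=\frac1{k+2}$. By Lemma \ref{morrey}, H\"older's inequality and \eqref{norm},
$$\|f\|_\infty\le CV\big(1+\|B\|_q\big)\big\|\sqrt f\big\|_k\le C\|f\|_\infty^{\frac12-\frac1k}\|f\|_1^{\frac1k}.$$
Hence $\|f\|_\infty^{(k+2)/2}\le C\eps$, that is, $\sqrt f\le C_0\eps^\alpha$ on $M$. If $C_0\eps^\alpha<\frac14$, then $f<\frac1{16}$ everywhere, so $f=(r-R)^2+|\nabla r|^2$ and the lemma follows.
\end{proof}

\section{Proof of the diffeomorphism and of the quasi-isometry}

\begin{proof}[Proof of Theorem \ref{main}]
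Take $C\ge4C_0$, so that Lemma \ref{sup} applies. In particular $R$ and the values of $r$ on $M$ lie in $[\frac12,r_0]$.

In polar coordinates around $p$ we have $g_N=dt^2+g_t$, where the $g_t$ are metrics on $\Sph^n$ and $\partial_tg_t=2\nabla^Ndr$. By \eqref{annulus}, $0\le\partial_tg_t\le6A\,g_t$ for $t\in[\frac12,r_0]$. Integrating between $R$ and $r(x)$ gives
$$e^{-6A\eta}g_{r(x)}\le g_R\le e^{6A\eta}g_{r(x)}\qquad\text{for all }x\in M .$$
In these coordinates $\phi=(r,\theta)$ and $F=(R,\theta)$, for a smooth map $\theta:M\to\Sph^n$. Let $u\in T_xM$ be a unit vector and $v=d\theta(u)$. Then $g_{r(x)}(v,v)=1-dr(u)^2$ and $g_R(v,v)=|dF(u)|^2$. Consequently
$$e^{-6A\eta}(1-\eta^2)\le|dF(u)|^2\le e^{6A\eta},$$
which gives $\big||dF(u)|^2-1\big|\le C\eps^\alpha$.

The lower bound shows that $F$ is a local diffeomorphism, hence a covering map because $M$ is closed. As $M$ is connected and $\Sph^n$ is simply connected, $F$ is a diffeomorphism. Finally, $F$ is onto and $d(\phi(x),F(x))=|r(x)-R|\le\eta$. Since $h\le\sqrt2$,
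$$d_H\big(\phi(M),S(p,R)\big)\le\eta\le\frac{\sqrt2\,C_0}{h}\,\eps^\alpha .$$
This proves the theorem.
\end{proof}

\section{Application to the first eigenvalue and to the stability}

The two reductions below follow \cite{grorot}. We include them for completeness.

\begin{proof}[Proof of Corollary \ref{appli}]
(i) Let $x_1,\dots,x_{n+1}$ be normal coordinates at $p$. Heintze (\cite{hei}) showed that $K^N\le\delta$ implies
$$\sum_{i=1}^{n+1}\Big|\nabla\Big(\frac{\sdl(r)}{r}x_i\Big)\Big|^2\le n-\delta|X^T|^2 .$$
The functions $\frac{\sdl(r)}rx_i$ have mean zero because $p$ is a center of mass, so $\lambda_1(M)\|X\|_2^2\le n-\delta\|X^T\|_2^2$. We have $-\delta\le1-A^{-2}$ by \eqref{norm}, and $\|X^T\|_2^2\le nD$ by Lemma \ref{L2}. Thus $(\Lambda_\eps)$ gives
$$1+D\le(1+\eps)\big(1+(1-A^{-2})D\big),$$
whence $(A^{-2}-\eps)D\le\eps$. For $\eps<\frac1{2A^2}$ this implies $(I_{p,2A^2\eps})$, and Theorem \ref{main} applies.

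(ii) Stability means that $\int_M|\nabla\psi|^2\ge\int_M(\operatorname{Ric}^N(\nu,\nu)+|B|^2)\psi^2$ whenever $\int_M\psi=0$. Taking a first eigenfunction, and using \eqref{ab} with $\eps/2$ in place of $\eps$, we get
$$\lambda_1(M)\ge n(H^2+\mu)=n\big(h^2-(\delta-\mu)\big)\ge nh^2\Big(1-\frac\eps2\Big)\ge\frac{nh^2}{1+\eps}.$$
So $(\Lambda_\eps)$ holds and we are in case (i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{agr} E. Aubry, J.-F. Grosjean, J. Roth, \emph{Hypersurfaces with small extrinsic radius or large $\lambda_1$ in Euclidean spaces}, arXiv:1009.2010.

\bibitem{cabmir} X. Cabr\'e, P. Miraglio, \emph{Universal Hardy--Sobolev inequalities on hypersurfaces of Euclidean space}, arXiv:1912.09282.

\bibitem{colgro} B. Colbois, J.-F. Grosjean, \emph{A pinching theorem for the first eigenvalue of the Laplacian on hypersurfaces of the Euclidean space}, Comment. Math. Helv. \textbf{82} (2007), 175--195.

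\bibitem{grorot} J.-F. Grosjean, J. Roth, \emph{Eigenvalue pinching and application to the stability and the almost umbilicity of hypersurfaces}, Math. Z. \textbf{271} (2012), 469--488; arXiv:0709.0831.

\bibitem{hei} E. Heintze, \emph{Extrinsic upper bounds for $\lambda_1$}, Math. Ann. \textbf{280} (1988), 389--402.

\bibitem{hofspr} D. Hoffman, J. Spruck, \emph{Sobolev and isoperimetric inequalities for Riemannian submanifolds}, Comm. Pure Appl. Math. \textbf{27} (1974), 715--727.

\bibitem{huxu} Y. Hu, S. Xu, \emph{Recognizing shape via 1st eigenvalue, mean curvature and upper curvature bound}, arXiv:1905.01664.

\bibitem{man} C. Mantegazza, \emph{Smooth geometric evolutions of hypersurfaces}, Geom. Funct. Anal. \textbf{12} (2002), 138--182; arXiv:math/0103016.

\bibitem{misi} J. H. Michael, L. M. Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\mathbb{R}^n$}, Comm. Pure Appl. Math. \textbf{26} (1973), 361--379.

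\bibitem{rei} R. C. Reilly, \emph{On the first eigenvalue of the Laplacian for compact submanifolds of Euclidean space}, Comment. Math. Helv. \textbf{52} (1977), 525--533.

\bibitem{rot} J. Roth, \emph{Extrinsic radius pinching for hypersurfaces of space forms}, arXiv:math/0603494.

\bibitem{sak} T. Sakai, \emph{Riemannian geometry}, Transl. Math. Monogr. \textbf{149}, Amer. Math. Soc., 1996.

\bibitem{sim} L. Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal. Austral. Nat. Univ. \textbf{3}, 1983.

\end{thebibliography}

\end{document}
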